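\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tunif}{t_{\mathrm{unif}}}
\newcommand{\tcol}{\tau_{\mathrm{col}}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\op}[1]{\left\|#1\right\|_{\infty\to\infty}}

\begin{document}
\title{\bf Sharp bounds on mixing times and their sensitivity in Eulerian digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
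\maketitle

\begin{abstract}
Let $G$ be a connected Eulerian digraph with $n$ vertices and $m$ edges. Boczkowski, Peres and Sousi proved that the lazy random walk on $G$ has uniform mixing time $O(mn)$, and that a bounded change of the laziness can alter the mixing time by a factor of order $\sqrt n$. We determine what happens without laziness. If $G$ is aperiodic, then the uniform mixing time of the simple random walk is $O(mn^2)$, and it is $O(n^3)$ when there are no parallel edges. Our bound is sharp simultaneously in the number of vertices, the number of edges, the minimum degree and the edge multiplicity. We also find the extent of the sensitivity. A bounded change of the laziness of a chain on $n$ states can multiply its mixing time by at most $O(n)$, and can at most square it. Both extremes are attained on Eulerian digraphs of maximum degree two.
\newline
MSC 2020 \emph{subject classifications.} Primary 60J10.
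\end{abstract}

\section{Introduction}\label{sec:intro}

For random walks on undirected graphs, laziness is mostly a technical convenience. On directed graphs it matters much more. Boczkowski, Peres and Sousi~\cite{BPS} extended the classical $O(mn)$ mixing bound to Eulerian digraphs under the assumption that the walk is lazy, and they discovered that the mixing time may depend strongly on how the laziness is chosen. In this paper we obtain the optimal mixing bound with no laziness assumption, and the optimal bound on this dependence.

\begin{definition}
Let $G=(V,E)$ be a finite digraph, with loops and parallel edges allowed. It is \textbf{Eulerian} if the indegree and the outdegree of each vertex $x$ have a common value $\deg(x)$, and \textbf{aperiodic} if the lengths of its directed cycles have greatest common divisor $1$. The \textbf{multiplicity} $\mu$ of $G$ is the largest number of edges with the same tail and the same head, and $G$ is \textbf{simple} if $\mu=1$. The \textbf{minimum degree} $d$ is the largest integer such that every vertex has at least $d$ distinct out-neighbours and at least $d$ distinct in-neighbours.
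\end{definition}

We write $n=|V|\geq 2$ and $m=|E|$, so that $nd\leq m\leq \mu n^2$. The simple random walk on $G$ moves along a uniformly chosen outgoing edge. Given its transition matrix $K$, or any other irreducible transition matrix $K$, and a \emph{laziness} $a:V\to[0,1)$, we set
\[
P_a(x,y)=a(x)\1(x=y)+(1-a(x))K(x,y).
\]
Thus $P_0=K$, and $P_{1/2}$ is the usual lazy walk. The total variation and uniform mixing times of a transition matrix $P$ with stationary distribution $\pi$ are
\begin{align*}
\tmix(P)&=\min\Big\{t:\max_x\|P^t(x,\cdot)-\pi\|_{\rm TV}\leq \tfrac14\Big\},\\
\tunif(P)&=\min\Big\{t:\max_{x,y}\Big|\frac{P^t(x,y)}{\pi(y)}-1\Big|\leq \tfrac14\Big\}.
\end{align*}

It is shown in~\cite{BPS} that $\tunif(P_{1/2})=O(mn)$ on every connected Eulerian digraph, and that $\tunif(P_{1/2})=O(n^2)$ in the regular case. For the non-lazy walk, Montenegro~\cite{Mon} proved a bound of $O(m^2)$ under an additional vertex expansion condition. Our first result assumes only aperiodicity, without which the non-lazy walk does not converge.

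\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ with the following property. Let $G$ be a connected aperiodic Eulerian digraph with $n$ vertices, $m$ edges, multiplicity $\mu$ and minimum degree $d$. Then for all $\delta\in(0,1]$ and all $a:V\to[0,1-\delta]$,
\[
\tunif(P_a)\leq \frac{C}{\delta}\left(\frac{\mu n^3}{d}\wedge\frac{mn^2}{d^2}\right).
\]
In particular, if $G$ is simple, then the non-lazy simple random walk satisfies $\tunif\leq Cn^3/d$.
\end{theorem}

So on simple graphs the worst case is of order $n^3$, just as for lazy walks on undirected graphs. The bound is attained throughout the range of the four parameters.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ with the following property. Let $n,m,\mu,d$ be positive integers with $d\leq n$ and $nd\leq m\leq\mu n^2$. Then there is a connected aperiodic Eulerian digraph with between $n$ and $Cn$ vertices, between $m$ and $Cm$ edges, multiplicity at most $\mu$ and minimum degree at least $d$, on which
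\[
\tmix(P_0)\geq c\left(\frac{\mu n^3}{d}\wedge\frac{mn^2}{d^2}\right).
\]
\end{theorem}

\begin{remark}
Taking $m=n$ and $\mu=d=1$ shows that the bounds $O(mn)$ and $O(m^2)$ both fail if one assumes only aperiodicity. For the lazy walk our method gives $\tunif=O(mn/d)$, and the same bound on the expected hitting time of a moving target. The latter answers the question in~\cite[Section~2.1]{BPS}; see Corollary~\ref{cor:lazy}.
\end{remark}

The proof of Theorem~\ref{thm:upper} starts from an idea of Nedi\'c, Olshevsky, Ozdaglar and Tsitsiklis~\cite{NOOT}. For products of doubly stochastic matrices with positive diagonal, they sort the values of a function and charge each gap between consecutive values to the first time it is crossed. We combine this with a combinatorial fact, Claim~\ref{cl:rigid}, which is closely related to the bound on the chainable index in~\cite{AGS}. That bound also appears in a recent preprint of Coles and Pavlov~\cite{CP} on spectral gaps of primitive matrices. We have not made a detailed comparison with~\cite{CP}, and we claim no priority for the spectral gap estimate that these two ingredients yield. They lead to the bound $O(mn^2/d^2)$, which can be of order $n^4$ for simple graphs. Most of our work goes into the bound $O(\mu n^3/d)$.

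Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in Section~\ref{sec:mixing}.

Our second topic is a question of K.~Burdzy: how much can the mixing time change when the laziness is modified, but kept away from $0$ and $1$? For reversible chains it changes by a bounded factor. This is due to Peres and Sousi~\cite{PS} for $\tmix$ and to Hermon and Peres~\cite{HP} for $\tunif$. In~\cite{BPS} there is an Eulerian example in which both mixing times drop from order $n^2$ to order $n^{3/2}$ when the laziness of some vertices is raised from $1/2$ to $(\sqrt5-1)/2$. Feng and Gerencs\'er~\cite{FG} obtain mixing time of order $n^{(k+2)/(k+1)}$ for a biased walk on the cycle by a different operation, namely adding $k$ random edges.

We show that laziness alone can bring the mixing time from order $n^2$ down to order $n$, and that no Diophantine condition is needed.

\begin{definition}\label{def:Gr}
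The digraph $G_r$ has \textbf{junctions} $o_0,\ldots,o_{r-1}$, and we put $o_r=o_0$. For each $0\leq j<r$ we join $o_j$ to $o_{j+1}$ by two directed paths, each with $2^j$ new interior vertices. The interior vertices of one of the two paths are called \textbf{slow}.
\end{definition}

The digraph $G_r$ is simple and Eulerian, its degrees are at most $2$, and it has $n=2^{r+1}+r-2$ vertices.

\begin{theorem}\label{thm:example}
Fix any $\alpha\in(1/2,1)$. On $G_r$, let $b=\alpha$ at the slow vertices and $b=1/2$ elsewhere. Then, with constants depending only on $\alpha$,
\[
\tmix(P_{1/2})\asymp\tunif(P_{1/2})\asymp n^2\qquad\text{and}\qquad \tmix(P_b)\asymp\tunif(P_b)\asymp n.
\]
\end{theorem}

No Markov chain, Eulerian or not, is more sensitive than this.

\begin{theorem}\label{thm:robust}
For every $\delta\in(0,1/2]$ there is a constant $C_\delta$ with the following property. Let $K$ be an irreducible transition matrix on a set $V$ of $n\geq2$ states, and let $a,b:V\to[\delta,1-\delta]$. Then
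\begin{align*}
\tmix(P_b)&\leq C_\delta\,\tmix(P_a)\cdot\big(n\wedge \tmix(P_a)\big),\\
\tunif(P_b)&\leq C_\delta\,\tunif(P_a)\cdot\big(n\wedge \tunif(P_a)\big).
\end{align*}
\end{theorem}

The factor $n$ comes from the steepest increase theorem of O'Cinneide and Yao~\cite{OC,Yao} for phase-type distributions. This is the only substantial outside result that we use. Theorems~\ref{thm:example} and~\ref{thm:robust} are proved in Section~\ref{sec:sensitivity}.

\textbf{Notation.} Each of $A\lesssim B$ and $B\gtrsim A$ means that $A\leq CB$ for a constant $C$, and $A\asymp B$ means $A\lesssim B\lesssim A$. Constants are absolute in Section~\ref{sec:mixing}, and may depend on $\alpha$ or $\delta$ in Section~\ref{sec:sensitivity}. Geometric random variables take values in $\{1,2,\ldots\}$.

\section{Bounds on mixing times}\label{sec:mixing}

In this section we prove Theorems~\ref{thm:upper} and~\ref{thm:lower}. Without laziness, a step of the walk need not decrease the variance of a function at all, so we will have to follow the function over many steps.

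We work in a slightly more general setting. Let $X$ be a Markov chain on $V$ with transition matrix $P$ and stationary distribution $\pi$. Let $\Gamma$ be a strongly connected aperiodic digraph on $V$, without parallel edges and of minimum degree at least $d\geq1$. We write $x\to y$ for its edges and assume that for some $M$ and $\mu$,
\begin{equation}\label{eq:hyp}
\pi(x)P(x,y)\geq\frac1M\quad\text{if }x\to y,\qquad \pi(x)P(x,y)\leq\frac{\mu}{M}\quad\text{if }x\neq y.
\end{equation}
In particular $\pi(x)\geq1/M$ for all $x$. The time reversal $\widehat P$ satisfies the same assumptions with $\Gamma$ reversed. We set
\[
R=\frac{40Mn}{d}\qquad\text{and}\qquad g=1\vee\frac{\mu n^2}{M}.
\]
For $f:V\to\R$ we write $f_t=P^tf$, $\pi(f)=\sum_x\pi(x)f(x)$, $\|f\|^2=\pi(f^2)$ and $\osc(f)=\max f-\min f$. Both $\|f_t\|$ and $\osc(f_t)$ are non-increasing in $t$, and
\begin{equation}\label{eq:diss}
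\|f\|^2-\|f_1\|^2=\sum_{x,y}\pi(x)P(x,y)\big(f(y)-f_1(x)\big)^2\geq\frac1M\sum_{x\to y}\big(f(y)-f_1(x)\big)^2.
\end{equation}
We also recall the standard consequence of the Cauchy--Schwarz inequality
\begin{equation}\label{eq:CS}
\left|\frac{P^{2t}(x,y)}{\pi(y)}-1\right|\leq\left\|\frac{P^t(x,\cdot)}{\pi}-1\right\|\cdot\left\|\frac{\widehat P^t(y,\cdot)}{\pi}-1\right\|.
\end{equation}

The first ingredient is an inequality that holds for all powers of $P$ with the same constant.

\begin{lemma}\label{lem:key}
For all $f:V\to\R$ and all integers $q\geq1$,
\[
\osc(f)^2\leq R\left(\|f\|^2-\|f_q\|^2+\|f-f_q\|^2\right).
\]
If $q\geq\lfloor n/d\rfloor$, then the term $\|f-f_q\|^2$ can be omitted.
\end{lemma}

Aperiodicity enters its proof through the following claim.

\begin{claim}\label{cl:rigid}
Let $q\geq 1$, and suppose that $u_0,\ldots,u_q:V\to\R$ satisfy
\begin{equation}\label{eq:rigid}
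u_{t+1}(x)=u_t(y)\qquad\text{for all }x\to y\text{ and all }t<q.
\end{equation}
If $u_0$ is not constant, then $u_q\neq u_0$ and $q<\lfloor n/d\rfloor$.
\end{claim}

\begin{proof}[\bf Proof]
By~\eqref{eq:rigid} we have $u_q(x)=u_0(y)$ whenever $\Gamma$ has a walk of length $q$ from $x$ to $y$. If $u_q=u_0$, then $u_0$ takes the same value at the two ends of any walk whose length is a multiple of $q$. Any two vertices are joined by walks of all sufficiently large lengths, so $u_0$ would be constant.

Let $W_j$ be the linear space of functions $u_0$ that extend to a solution of~\eqref{eq:rigid} with $q=j$. Then $W_1\supseteq W_2\supseteq\cdots$, and for large $j$ the space $W_j$ consists of the constants. A function lies in $W_1$ exactly when it is constant on the classes of the equivalence relation generated by having a common in-neighbour. Each class has at least $d$ elements, so $\dim W_1\leq\lfloor n/d\rfloor$. Moreover, $u_0\in W_1$ determines $u_1$, and $W_{j+1}=\{u_0\in W_1:u_1\in W_j\}$. Hence $W_{j+1}=W_j$ implies $W_{j+2}=W_{j+1}$. The dimension therefore decreases strictly until it equals $1$, and so $W_{\lfloor n/d\rfloor}$ contains only constants.
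\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:key}]
Let $D=\|f\|^2-\|f_q\|^2$, and for $s\in\R$ put
\[
\psi_t(s)=\pi(|f-s|)-\pi(|f_t-s|).
\]
Jensen's inequality gives $0=\psi_0\leq\psi_1\leq\cdots$, and $\psi_t$ vanishes outside $[\min f,\max f]$. Since $\int_{-L}^L|z-s|\,ds=z^2+L^2$ for $|z|\leq L$, we have
\begin{equation}\label{eq:intpsi}
\int_\R\psi_q(s)\,ds=D.
\end{equation}
A \emph{gap} is a connected component of $[\min f,\max f]\setminus f(V)$. We say that the gap $\gamma=(c-2h,c+2h)$ \emph{survives} if
\begin{itemize}
\item[(i)] $|f_t(x)-c|\geq h$ for all $x$ and all $t\leq q$, and
\item[(ii)] the functions $u_t=\operatorname{sgn}(f_t-c)$ satisfy~\eqref{eq:rigid}.
\end{itemize}

Consider first a gap $\gamma$ that does not survive. On its closure the map $s\mapsto\pi(|f-s|)$ is affine, so each $\psi_t$ is concave and non-negative there. If (i) fails at time $t$, then
\[
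\psi_t(c)\geq\psi_t(c)-\frac{\psi_t(c-2h)+\psi_t(c+2h)}{2}=\sum_x\pi(x)\big(2h-|f_t(x)-c|\big)_+\geq\frac hM.
\]
If (i) holds but $u_{t+1}(x)\neq u_t(y)$ for some $x\to y$ and $t<q$, then
\[
\psi_{t+1}(c)-\psi_t(c)=\sum_{z,w}\pi(z)P(z,w)\Big(|f_t(w)-c|-u_{t+1}(z)\big(f_t(w)-c\big)\Big)\geq\frac{2h}{M},
\]
because all terms are non-negative and the term $(x,y)$ is at least $2h/M$. In both cases $\psi_q(c)\geq h/M$, and concavity gives $\int_\gamma\psi_q\geq 2h^2/M=|\gamma|^2/(8M)$. By~\eqref{eq:intpsi}, the squared lengths of the gaps that do not survive add up to at most $8MD$.

If $\gamma$ survives, then Claim~\ref{cl:rigid} shows that $q<\lfloor n/d\rfloor$ and that $u_q(x)\neq u_0(x)$ for some $x$. The segment between $f(x)$ and $f_q(x)$ then covers at least half of $\gamma$. As the gaps are disjoint, the squared lengths of the surviving gaps add up to at most $4\sum_x(f(x)-f_q(x))^2$. Therefore
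\begin{equation}\label{eq:gaps}
\sum_\gamma|\gamma|^2\leq 8MD+4M\|f-f_q\|^2,
\end{equation}
and the last term is not needed if $q\geq\lfloor n/d\rfloor$.

Finally, let $I_x$ be the convex hull of $\{f(y):x\to y\}$. From~\eqref{eq:diss} we get $\sum_x|I_x|^2\leq 2MD$. These intervals cover $f(V)$. Choose a minimal subcover, and let $k$ be its size. By minimality no point lies in three of its intervals, while each of them contains the values of $f$ at $d$ or more vertices. Hence $k\leq 2n/d$. The interval $[\min f,\max f]$ is the union of these $k$ intervals and at most $k-1$ gaps, so
\[
\osc(f)^2\leq 2k\Big(\sum_x|I_x|^2+\sum_\gamma|\gamma|^2\Big).
\]
Together with~\eqref{eq:gaps} this proves both assertions.
\end{proof}

We would like to apply Lemma~\ref{lem:key} with $q$ of order $g$, which is small when the graph is dense. The second ingredient says that at most vertices $y$, the sequence $t\mapsto f_t(y)$ does have an approximate period of this order. The period may depend on $y$ and on $f$.

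\begin{lemma}\label{lem:period}
Let $\pi(f)=0$ and let $Q\geq1$ be an integer. Then there are a set $B\subseteq V$ with $\pi(B)\leq16g/Q$ and a function $q:V\setminus B\to\{1,\ldots,Q\}$ such that
\[
\sum_{y\notin B}\pi(y)\sum_{t\geq Q}\big(f_{t+q(y)}(y)-f_t(y)\big)^2\leq16Q\|f\|^2.
\]
\end{lemma}

\begin{proof}[\bf Proof]
Call $x$ \emph{light} if $\pi(x)<4\mu n/(MQ)$. The light vertices have total mass at most $4g/Q$, and by~\eqref{eq:hyp}
\begin{equation}\label{eq:heavy}
P(x,z)\leq\frac{Q}{4n}\qquad\text{if $x$ is not light and }z\neq x.
\end{equation}
Let $B$ be the set of $y$ for which $\sum_{k=0}^{Q-1}\PP_y(X_k\text{ is light})>Q/4$. Stationarity and Markov's inequality give $\pi(B)\leq16g/Q$.

Since $f_t\to0$ exponentially fast, the sequence $F_k(y)=(f_{t+k}(y))_{t\geq0}$ belongs to $\ell^2$. Define
\[
e_k(y)=\EE_y\|F_0(X_k)-F_k(y)\|_{\ell^2}^2\qquad\text{and}\qquad\rho(y)=\min_{0\leq k<l\leq Q}\|F_k(y)-F_l(y)\|_{\ell^2}.
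\]
As $\EE_yf_t(X_k)=f_{t+k}(y)$, we have
\begin{equation}\label{eq:ek}
\pi(e_k)=\sum_{t\geq0}\big(\|f_t\|^2-\|f_{t+k}\|^2\big)\leq k\|f\|^2.
\end{equation}
Fix $y\notin B$ with $\rho(y)>0$. The sets
\[
S_k=\big\{z:\|F_0(z)-F_k(y)\|_{\ell^2}<\rho(y)/2\big\},\qquad 0\leq k\leq Q,
\]
are disjoint, and $\PP_y(X_k\notin S_k)\leq4e_k(y)/\rho(y)^2$. A step from $S_{k-1}$ to $S_k$ has to change the vertex, so~\eqref{eq:heavy} gives for $1\leq k\leq Q$
\[
1\leq\PP_y(X_{k-1}\notin S_{k-1})+\PP_y(X_k\notin S_k)+\PP_y(X_{k-1}\text{ is light})+\frac{Q|S_k|}{4n}.
\]
Summing over $k$, and using $e_0=0$ and $\sum_k|S_k|\leq n$, we obtain
\[
Q\leq\frac{8}{\rho(y)^2}\sum_{k=1}^Qe_k(y)+\frac Q4+\frac Q4.
\]
Hence $\rho(y)^2\leq\frac{16}Q\sum_{k=1}^Qe_k(y)$ for all $y\notin B$, and~\eqref{eq:ek} yields $\sum_{y\notin B}\pi(y)\rho(y)^2\leq16Q\|f\|^2$. It remains to set $q(y)=l-k$, where $k<l$ attain the minimum in the definition of $\rho(y)$.
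\end{proof}

We now combine the two lemmas into an estimate of Nash type, in which a large variance is halved faster than a small one. To deal with the varying periods, we average $f_t$ along every short arithmetic progression of times and bound all these averages at once.

\begin{lemma}\label{lem:halve}
Let $A=1000$. Suppose that $f\geq-1$, $\pi(f)=0$ and $v=\|f\|^2\geq1/4$. Then
\[
\|f_{2T}\|^2\leq \frac v2,\qquad\text{where }T=\left\lceil\frac{A^4gR}{\sqrt v}\right\rceil\leq \frac{2A^4gR}{\sqrt v}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
Each $f_t+1$ is a probability density with respect to $\pi$. Thus $\pi(|f_t|)\leq2$ and $v\leq\max(f+1)\leq M$. Set
\[
Q=\big\lceil Ag\sqrt v\,\big\rceil,\qquad J=\big\lceil A\sqrt{R/v}\,\big\rceil,\qquad I=\{T,\ldots,2T-1\}.
\]
Since $1/4\leq v\leq M$, rounding up increases each of $T,Q,J$ by a factor of at most $2$, and $T\geq Q\vee(3n/d)$. Let $B$ and $q(\cdot)$ be given by Lemma~\ref{lem:period}.

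For $1\leq q\leq Q$ define
\[
f^{(q)}_t=\frac1J\sum_{j=0}^{J-1}f_{t+jq},\qquad\text{and let}\qquad s_t=\max_{q\leq Q}\max_y\big|f_t^{(q)}(y)\big|.
\]
We apply Lemma~\ref{lem:key} to the mean zero function $u=f_t^{(q)}$. First, $u-P^qu=(f_t-f_{t+Jq})/J$ has squared norm at most $4v/J^2$. Second, the quadratic form $\phi\mapsto\|\phi\|^2-\|P^q\phi\|^2$ is non-negative, hence convex, and so
\[
\|u\|^2-\|P^qu\|^2\leq\frac{\|f_t\|^2-\|f_{t+Jq}\|^2}{J}\leq\frac{\|f_t\|^2-\|f_{t+JQ}\|^2}{J}.
\]
These bounds do not depend on $q$. Taking the maximum over $q$ and then summing over $t$ gives
\begin{equation}\label{eq:st}
\frac1T\sum_{t\in I}s_t^2\leq Rv\left(\frac QT+\frac4{J^2}\right).
\end{equation}

For $y\notin B$ let $r_t(y)=f_t(y)-f_t^{(q(y))}(y)$. By the triangle inequality in $\ell^2$,
\[
\sum_{t\geq Q}r_t(y)^2\leq J^2\sum_{t\geq Q}\big(f_{t+q(y)}(y)-f_t(y)\big)^2.
\]
Outside $B$ we have $f_t^2\leq|f_t|s_t+|f_tr_t|$, and therefore $f_t^2\leq2|f_t|s_t+r_t^2$. Using $\pi(|f_t|)\leq2$, \eqref{eq:st} and Lemma~\ref{lem:period}, we get
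\begin{equation}\label{eq:good}
\frac1T\sum_{t\in I}\sum_{y\notin B}\pi(y)f_t(y)^2\leq4\sqrt{Rv\left(\frac QT+\frac4{J^2}\right)}+\frac{16J^2Qv}{T}.
\end{equation}

It remains to bound the contribution of $B$. Given $y,z\in V$, let $y=y_0,\ldots,y_\ell=z$ be a shortest path in $\Gamma$ when directions are ignored. The neighbourhoods of $y_0,y_3,y_6,\ldots$ are disjoint, so $\ell\leq3n/d\leq T$. Put $k_0=0$, and let $k_{i+1}=k_i-1$ if $y_i\to y_{i+1}$ and $k_{i+1}=k_i+1$ otherwise. For $t\in I$, the difference $f_{t+k_i}(y_i)-f_{t+k_{i+1}}(y_{i+1})$ has the form $\pm(f_{s+1}(x)-f_s(x'))$ with $x\to x'$ and $s\geq0$. Different pairs $(t,i)$ give different triples $(s,x,x')$. By the Cauchy--Schwarz inequality and~\eqref{eq:diss},
\[
\sum_{t\in I}\big(f_t(y)-f_{t+k_\ell}(z)\big)^2\leq\ell M\sum_{s\geq0}\big(\|f_s\|^2-\|f_{s+1}\|^2\big)\leq Rv.
\]
Hence $\sum_{t\in I}f_t(y)^2\leq2\sum_{t=0}^{3T-1}f_t(z)^2+2Rv$. We average this over $z$ with respect to $\pi$ and sum over $y\in B$ to get
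\begin{equation}\label{eq:bad}
\frac1T\sum_{t\in I}\sum_{y\in B}\pi(y)f_t(y)^2\leq\frac{16g}{Q}\left(6v+\frac{2Rv}{T}\right).
\end{equation}
Adding~\eqref{eq:good} and~\eqref{eq:bad} and substituting the values of $T$, $Q$ and $J$, we conclude that
\[
\frac{\|f_{2T}\|^2}{v}\leq4\sqrt{\frac2{A^3}+\frac4{A^2}}+\frac{128}A+\frac{192}A+\frac{32}{A^5}<\frac12.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:upper}]
Let $P=P_a$ and $M=\sum_x\deg(x)/(1-a(x))\leq m/\delta$. The stationary distribution is $\pi(x)=\deg(x)/((1-a(x))M)$. Thus $M\pi(x)P(x,y)$ is at least the number of edges from $x$ to $y$, with equality if $x\neq y$. So~\eqref{eq:hyp} holds, with $\Gamma$ obtained from $G$ by merging parallel edges.

Let $q=\lfloor n/d\rfloor$. Applying Lemma~\ref{lem:key} to $f,f_q,\ldots,f_{(j-1)q}$ and summing gives $j\osc(f_{jq})^2\leq R\|f\|^2$. In particular $|f_{jq}(x)-\pi(f)|^2\leq R\|f\|^2/j$ for all $f$ and $x$, and by duality
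\begin{equation}\label{eq:dual}
\left\|\frac{P^{jq}(x,\cdot)}{\pi}-1\right\|^2\leq\frac Rj.
\end{equation}
The same holds for $\widehat P$, so~\eqref{eq:CS} yields $\tunif\leq2q\lceil4R\rceil\lesssim mn^2/(\delta d^2)$.

For the other bound fix $y$ and take $f=\1_{\{y\}}/\pi(y)-1$, so that $f_t=\widehat P^t(y,\cdot)/\pi-1$. Apply Lemma~\ref{lem:halve} repeatedly until the squared norm is below $1/4$. The values $v_0,v_1,\ldots$ to which it is applied satisfy $1/4\leq v_i$ and $v_{i+1}\leq v_i/2$, and hence $\sum_iv_i^{-1/2}\leq7$. It follows that
\[
\left\|\frac{\widehat P^t(y,\cdot)}{\pi}-1\right\|\leq\frac12\qquad\text{for all }t\geq28A^4gR.
\]
The same holds with $P$ and $\widehat P$ interchanged. By~\eqref{eq:CS} and $m\leq\mu n^2$,
\[
\tunif\lesssim gR=\frac{40n}{d}\,(M\vee\mu n^2)\leq\frac{40\mu n^3}{\delta d}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

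We arrange $k$ graphs of period $q$ in a ring, in such a way that the walk changes its phase only when it moves from one of them to the next. One of the graphs is much larger than the others, which makes these moves rare.

\begin{proof}[\bf Proof of Theorem~\ref{thm:lower}]
Put
\[
\nu=\mu\wedge\left\lfloor\frac m{nd}\right\rfloor,\qquad\bar k=\frac{m}{\nu nd},\qquad\bar q=\frac{\nu n^2}{m}.
\]
The assumptions give $\nu\geq1$, $\bar k\geq1$ and $\bar q\geq1/2$. Let $k$ be the least power of $2$ exceeding $\bar k$, and let $q$ be the least power of $3$ exceeding $50\bar q$. Thus $k\geq2$ and $q\geq27$.

Set $w_0=k(d+1)$, and $w_i=d+1$ for $i\in\Z_k\setminus\{0\}$. \emph{Block} $i$ consists of $q$ \emph{layers}, indexed by $\Z_q$, of $w_i$ vertices each. Within a block we place $\nu$ edges from every vertex of layer $j$ to every vertex of layer $j+1$. In block $i$ choose vertices $x_i,z_i,y_i$ in layers $0,1,2$ respectively. For each $i$, delete one edge from $x_i$ to $z_i$ and one edge from $z_i$ to $y_i$. Then add a \emph{forward} edge from $x_i$ to $y_{i+1}$ and a \emph{backward} edge from $x_i$ to $x_{i-1}$.

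The resulting digraph is connected and Eulerian, with multiplicity $\nu$ and minimum degree at least $d$. It has cycles of the coprime lengths $k$ and $q$, so it is aperiodic. It has $q(2k-1)(d+1)$ vertices and $m'=\nu q(k^2+k-1)(d+1)^2$ edges. These numbers lie in the required ranges, because $\bar q\bar kd=n$ and $\nu\bar q\bar k^2d^2=m$.

Let $Y_t$ be the number of forward steps minus the number of backward steps of the simple random walk up to time $t$. Then
\begin{equation}\label{eq:phase}
\begin{aligned}
\operatorname{block}(X_t)&\equiv\operatorname{block}(X_0)+Y_t \pmod k,\\
\operatorname{layer}(X_t)&\equiv\operatorname{layer}(X_0)+t+Y_t\pmod q.
\end{aligned}
\end{equation}
At $x_i$ the forward and backward edges are equally likely, so $Y$ is a martingale. A stationary step uses a uniformly chosen edge, and hence $\EE_\pi Y_t^2=2kt/m'$. Take $t=\lfloor m'kq^2/3200\rfloor$. By Chebyshev's inequality there is a vertex $x$ with $\PP_x(|Y_t|\leq kq/20)\geq3/4$.

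On this event~\eqref{eq:phase} confines $X_t$ to a fixed set consisting of at most $q/10+1$ layers of each block. A layer carries at most a fraction $2/q$ of the stationary mass of its block, so this set has mass at most $1/5+2/q<1/2$. Therefore $\tmix>t$, and
\[
\tmix\gtrsim m\bar k\bar q^2=\frac{\nu n^3}{d}\geq\frac12\left(\frac{\mu n^3}{d}\wedge\frac{mn^2}{d^2}\right).\qedhere
\]
\end{proof}

\subsection{Lazy walks and moving targets}

For a deterministic sequence of vertices $(u_t)_{t\geq0}$, let $\tcol=\inf\{t\geq0:X_t=u_t\}$. It is proved in~\cite{BPS} that the lazy walk has $\EE\tcol\lesssim mn(1+\log(m/n))$, and it is asked there whether the logarithm is necessary. The case $q=1$ of Lemma~\ref{lem:key} shows that it is not. Bounding the norm of the killed operator one step at a time follows the approach of Oliveira and Peres~\cite{OP} to reversible chains.

\begin{corollary}\label{cor:lazy}
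Let $X$ be the lazy simple random walk on a connected Eulerian digraph with $n$ vertices, $m$ edges and minimum degree $d$. Then for every starting vertex $x$ and every target $(u_t)$,
\[
\tunif\lesssim\frac{mn}{d}\qquad\text{and}\qquad\EE_x\tcol\lesssim\frac{mn}{d}.
\]
\end{corollary}

\begin{proof}[\bf Proof]
Condition~\eqref{eq:hyp} holds with $M=2m$, where $\Gamma$ contains the edges of the graph and a loop at every vertex. The terms $y=x$ in~\eqref{eq:diss} give $\|f-f_1\|^2\leq2(\|f\|^2-\|f_1\|^2)$. So by Lemma~\ref{lem:key},
\[
\osc(f)^2\leq3R\big(\|f\|^2-\|Pf\|^2\big).
\]
The argument leading to~\eqref{eq:dual} now shows that $\tunif\leq2\lceil12R\rceil$.

If $f$ vanishes at some vertex, then $\|f\|\leq\osc(f)$, and hence $\|Pf\|^2\leq(1-1/(3R))\|f\|^2$. Writing $Z_s$ for multiplication by $\1_{V\setminus\{u_s\}}$, we get
\[
\PP_\pi(\tcol>t)=\pi(Z_0PZ_1\cdots PZ_t\1)\leq\Big(1-\frac1{3R}\Big)^{t/2}.
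\]
Thus $\EE_\pi\tcol\leq6R$ for every target. The Markov property at time $\tunif$ gives $\EE_x\tcol\leq\tunif+\frac54\cdot6R$.
\end{proof}

\section{Sensitivity of mixing}\label{sec:sensitivity}

In this section we prove Theorems~\ref{thm:example} and~\ref{thm:robust}. We begin with some notation. For a matrix $A$ let $\op{A}=\max_x\sum_y|A(x,y)|$ and
\[
\bar\Delta(A)=\frac12\max_{x,x'}\sum_y|A(x,y)-A(x',y)|.
\]
Then $\bar\Delta$ is a seminorm bounded by $\op{\cdot}$, and it is sub-multiplicative on stochastic matrices. If $A$ is stochastic and preserves $\pi$, we also set
\[
\Delta_1(A)=\max_x\|A(x,\cdot)-\pi\|_{\rm TV}\qquad\text{and}\qquad\Delta_\infty(A)=\max_{x,y}\left|\frac{A(x,y)}{\pi(y)}-1\right|.
\]
Recall that $\Delta_1\leq\bar\Delta\leq2\Delta_1$; see~\cite[Chapter~4]{LPW}. For two such matrices $A$ and $B$, the identity $AB(x,y)-\pi(y)=\sum_z(A(x,z)-\pi(z))(B(z,y)-\pi(y))$ gives $\Delta_\infty(AB)\leq2\Delta_1(A)\Delta_\infty(B)$. Hence
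\begin{equation}\label{eq:submult}
\Delta_1(A^j)\leq\bar\Delta(A)^j\qquad\text{and}\qquad\Delta_\infty(A^jB)\leq2\bar\Delta(A)^j\Delta_\infty(B).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:example}}

We may assume that $r$ is large in terms of $\alpha$. Let $N=2^r$. Every directed cycle of $G_r$ has length $L=N-1+r\asymp n$. A \emph{round} lasts from one arrival of the walk at $o_0$ until its next arrival there. The lengths in Definition~\ref{def:Gr} are chosen so that the number of slow vertices met in a round is exactly uniform. As a result, the duration of a single round is already spread over an interval of length of order $L$.

\begin{lemma}\label{lem:round}
Under $P_b$, the duration of a round has the law of $\Lambda+W$, where $\Lambda$ is a sum of $L$ independent geometric variables of mean $2$, and $W$ is independent of $\Lambda$. There is a constant $c=c(\alpha)>0$ such that
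\[
\PP(W=s)\lesssim\frac1L\quad\text{for all }s,\qquad\PP(W=s)\gtrsim\frac1L\quad\text{for all integers }s\in[0,cL].
\]
\end{lemma}

\begin{proof}[\bf Proof]
Let $p=2\alpha-1$. Let $Z$ be $0$ with probability $1-p$, and otherwise geometric with mean $1/(1-\alpha)$. The identity of generating functions
\[
\frac{(1-\alpha)z}{1-\alpha z}=\frac{z}{2-z}\left(1-p+p\,\frac{(1-\alpha)z}{1-\alpha z}\right)
\]
shows that the holding time at a slow vertex is the sum of a geometric variable of mean $2$ and an independent copy of $Z$. The number of slow vertices in a round is $U=\sum_{j<r}\xi_j2^j$, where the $\xi_j$ are independent fair bits, so $U$ is uniform on $\{0,\ldots,N-1\}$. We can therefore take $W=S_U$, where $(S_u)_{u\geq0}$ is a random walk from $0$ with increments distributed as $Z$, independent of $U$. Thus
\[
\PP(W=s)=\frac1N\,\EE\big|\{u<N:S_u=s\}\big|.
\]
Once $S$ reaches $s$, it stays there for a mean time of $1/p$ and never returns. This gives the upper bound. The non-zero increments of $S$ are geometric, so $S$ visits any given integer $s\geq0$ with probability at least $1-\alpha$. For $0\leq s\leq pN/2$ the expectation above is therefore at least $1-\alpha-\PP(S_{N-1}<pN/2)$. The last probability tends to $0$ by the law of large numbers.
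\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:example}]
Under $P_{1/2}$ started at $o_0$, the directed distance from $o_0$ to $X_t$ is a binomial $(t,1/2)$ variable reduced modulo $L$. With probability at least $3/4$ it lies in a fixed set of at most $2\sqrt t+1$ residues, while in equilibrium it is uniform. Hence $\tmix(P_{1/2})\gtrsim n^2$. Corollary~\ref{cor:lazy} gives $\tunif(P_{1/2})\lesssim n^2$.

From now on let $P=P_b$, whose stationary distribution satisfies $\pi\asymp1/L$. At most $2t+1$ vertices can be reached from $o_0$ in $t$ steps, so $\tmix(P)\gtrsim n$. Put $\lambda=1/(1-\alpha)$, fix an integer $k\geq2\vee\big((6\lambda+6)/c\big)$, and let $t=\lceil2k+3\lambda+1\rceil L$. We claim that
\begin{equation}\label{eq:flat}
P^t(x,y)\asymp\frac1L\qquad\text{for all }x,y.
\end{equation}
This implies that $\bar\Delta(P^t)$ is bounded away from $1$ and that $\Delta_\infty(P^t)\lesssim1$. By~\eqref{eq:submult} we then get $\tunif(P)\lesssim n$, as required.

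For the upper bound in~\eqref{eq:flat}, let $\tau$ be the hitting time of $o_0$, and let $\sigma$ be the end of the round that starts at time $\tau$. By Lemma~\ref{lem:round} we have $\PP_x(\sigma=s)\lesssim1/L$ for all $s$. Also $\sigma$ is stochastically dominated by a sum of $2L$ independent geometric variables of mean $\lambda$, so $\PP_x(\sigma>t)\lesssim1/L$ by Chebyshev's inequality. The strong Markov property gives
\[
P^t(x,y)\lesssim\frac1L+\frac1L\sum_{s=0}^tP^s(o_0,y).
\]
At most $t/L+1$ rounds begin by time $t$, and each spends a mean time of at most $\lambda$ at $y$. So the sum is bounded by a constant.

For the lower bound, number the rounds starting from time $\tau$. Round $k+1$ passes through $y$ with probability at least $1/2$, independently of the past. Given this, the time at which it arrives at $y$ has the law of
\[
\Theta+W_1+\cdots+W_k,\qquad\text{where }\Theta=\tau+\Lambda_1+\cdots+\Lambda_k+\tau'.
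\]
Here all summands are independent, $\Lambda_i$ and $W_i$ are as in Lemma~\ref{lem:round}, and $\tau'$ is the travel time from $o_0$ to $y$. Each of $\tau$ and $\tau'$ is dominated by a sum of $L$ independent geometric variables of mean $\lambda$. Thus for large $r$, with probability at least $1/2$ we have $(2k-1)L\leq\Theta\leq(2k+3\lambda)L$, and then $L\leq t-\Theta\leq(3\lambda+3)L$.

Fix an integer $s\in[L,(3\lambda+3)L]$. Choose any integers $w_1,\ldots,w_{k-1}$ within $L/k^2$ of $s/k$, and set $w_k=s-\sum_{i<k}w_i$. All the $w_i$ are within $L/k$ of $s/k$, so they lie in $[0,2s/k]\subseteq[0,cL]$. Lemma~\ref{lem:round} gives
\[
\PP(W_1+\cdots+W_k=s)\gtrsim L^{k-1}\cdot L^{-k}=\frac1L.
\]
Conditioning on $\Theta$ completes the proof of~\eqref{eq:flat}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:robust}}

The chains $P_a$ and $P_b$ follow the same trajectories at different speeds. If $P_a$ mixes by time $T$, their clocks differ by $O(T)$ at that time. So we need to know how long it takes until a time shift of this size no longer affects the law of the second chain. We answer this in continuous time, using the following result. It was conjectured by O'Cinneide~\cite{OC}, and its proof was completed by Yao~\cite{Yao}; see also~\cite{HHHT}.

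\begin{theorem}[\cite{OC,Yao}]\label{thm:yao}
Let $\phi$ be the density of the absorption time of a continuous time Markov chain with $n$ transient states and one absorbing state, started at a transient state. Then $\phi(t)/t^{n-1}$ is non-increasing on $(0,\infty)$.
\end{theorem}

\begin{lemma}\label{lem:smooth}
Let $P$ be an irreducible transition matrix on $n$ states and let $H_s=e^{s(P-I)}$. Then for all $s>0$,
\[
\op{(P-I)H_s}\leq\frac1{\sqrt s}\wedge\frac{2n}{s}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
Let $N_s$ be a Poisson variable of mean $s$. Then
\[
(P-I)H_s=\partial_sH_s=\sum_{k\geq0}\PP(N_s=k)\Big(\frac ks-1\Big)P^k,
\]
and the norm of this is at most $\EE|N_s/s-1|\leq s^{-1/2}$.

For the second bound, kill the chain at rate $\eta>0$ while it is at $y$, and let $H^\eta_s$ be the killed semigroup. Starting from $x$, the killing time has density $\eta H_s^\eta(x,y)$. Applying Theorem~\ref{thm:yao} and letting $\eta\to0$, we see that $H_s(x,y)/s^{n-1}$ is non-increasing. In other words,
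\[
\partial_sH_s(x,y)\leq\frac{n-1}{s}H_s(x,y).
\]
Each row of $\partial_sH_s$ sums to zero, so its $\ell^1$ norm is twice the sum of its positive entries. This is at most $2(n-1)/s$.
\end{proof}

The next lemma takes us back to discrete time. Its proof is the classical argument behind Carlson's inequality.

\begin{lemma}\label{lem:transfer}
In the setting of Lemma~\ref{lem:smooth}, suppose that $P(x,x)\geq\delta$ for all $x$, where $\delta\in(0,1/2]$. Then for all integers $t\geq1$,
\[
\Delta_1(P^t)\lesssim\Delta_1(H_{\delta t/2})\qquad\text{and}\qquad\Delta_\infty(P^t)\lesssim\Delta_\infty(H_{\delta t/2}).
\]
\end{lemma}

\begin{proof}[\bf Proof]
Write $P=\delta I+(1-\delta)S$ with $S$ stochastic. Put $\gamma=\delta(1-\delta)$ and
\[
\beta(z)=\big(\delta+(1-\delta)z\big)e^{\gamma(1-z)/2},\qquad\beta(z)^t=\sum_{k\geq0}c_kz^k.
\]
Then $P^t=\beta(S)^tH_{\delta t/2}$, and the rows of $\beta(S)^t$ sum to $1$. Therefore
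\[
P^t(x,y)-\pi(y)=\sum_z\beta(S)^t(x,z)\big(H_{\delta t/2}(z,y)-\pi(y)\big).
\]
Since $\op{\beta(S)^t}\leq\sum_k|c_k|$, it is enough to bound this sum uniformly in $t$.

For $z=e^{i\theta}$ we have $|\delta+(1-\delta)z|^2=1-2\gamma(1-\cos\theta)$, and so $|\beta(z)|\leq e^{-\gamma(1-\cos\theta)/2}$. With $\kappa=\beta'(1)$ we also have
\[
\sum_k(k-\kappa t)c_kz^k=t\beta(z)^{t-1}\big(z\beta'(z)-\kappa\beta(z)\big),
\]
and the last factor is $O(|\theta|)$. Parseval's identity gives $\sum_kc_k^2\lesssim t^{-1/2}$ and $\sum_k(k-\kappa t)^2c_k^2\lesssim t^{1/2}$. Hence
\[
\Big(\sum_k|c_k|\Big)^2\leq\sum_k\big(t+(k-\kappa t)^2\big)c_k^2\cdot\sum_k\frac1{t+(k-\kappa t)^2}\lesssim t^{1/2}\cdot t^{-1/2}=1.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:robust}] (total variation)

Let $H_s=e^{s(P_b-I)}$. Let $T\geq1$ be an integer with $\Delta_1(P_a^T)\leq1/4$, and set $s=16\delta^{-2}T(n\wedge T)$. Lemma~\ref{lem:smooth} gives
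\begin{equation}\label{eq:slow}
\op{(P_b-I)H_u}\leq\frac{\delta}{4T}\qquad\text{for all }u\geq s.
\end{equation}
Let $D$ be the diagonal matrix with entries $(1-a(x))/(1-b(x))\in[\delta,1/\delta]$. Then $I-P_a=D(I-P_b)$, and so
\[
H_s=P_a^TH_s+\sum_{k=0}^{T-1}P_a^kD(I-P_b)H_s.
\]
Together with~\eqref{eq:slow} this shows that
\begin{equation}\label{eq:contract}
\bar\Delta(H_s)\leq\bar\Delta(P_a^T)+\frac T\delta\cdot\frac{\delta}{4T}\leq\frac34.
\end{equation}
By~\eqref{eq:submult} and Lemma~\ref{lem:transfer} we get $\tmix(P_b)\lesssim s$. Taking $T=\tmix(P_a)$ proves the first assertion.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:robust}] (uniform distance)

Now take $T=\tunif(P_a)$ and define $s$ as above, so that~\eqref{eq:slow} and~\eqref{eq:contract} still hold. Let $\pi_a$ and $\pi_b$ be the stationary distributions of $P_a$ and $P_b$. They are proportional to $\pi_K/(1-a)$ and $\pi_K/(1-b)$, where $\pi_K$ is stationary for $K$. Hence $\pi_a\leq\delta^{-2}\pi_b$.

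We first bound $H^a_v=e^{v(P_a-I)}$. For $j\geq T$ we have $P_a^j(z,y)\leq\frac54\pi_a(y)$, and in particular $\delta^T\leq P_a^T(y,y)\leq\frac54\pi_a(y)$. Let $w=2\delta^{-1}(1+\log(1/\delta))T$. If $v\geq\delta w$, then a Poisson variable of mean $v$ is less than $T$ with probability at most $e^{T-v/2}\leq\delta^T$. Thus
\[
H_v^a(z,y)\leq3\pi_a(y)\qquad\text{for all }z,y\text{ and all }v\geq\delta w.
\]
The chain with semigroup $H$ is obtained by running the chain with semigroup $H^a$ at speed $1/D(x,x)\in[\delta,1/\delta]$ while it is at $x$. Comparing the times that the two chains spend at $y$ gives
\begin{equation}\label{eq:green}
\frac1w\int_w^{2w}H_u(z,y)\,du\leq\frac1{\delta w}\int_{\delta w}^{2w/\delta}H^a_v(z,y)\,dv\leq6\delta^{-4}\pi_b(y).
\end{equation}

It remains to remove the averaging over time. By~\eqref{eq:slow}, for every $x$,
\[
\sum_z\max_{s\leq u\leq s+w}H_u(x,z)\leq1+\int_s^{s+w}\op{(P_b-I)H_u}\,du\leq1+\frac{\delta w}{4T}\lesssim1.
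\]
Combining this with~\eqref{eq:green}, we obtain
\[
H_{s+2w}(x,y)=\frac1w\int_w^{2w}\sum_zH_{s+2w-u}(x,z)H_u(z,y)\,du\lesssim\pi_b(y).
\]
So $\Delta_\infty(H_{s+2w})\lesssim1$. From~\eqref{eq:submult} and~\eqref{eq:contract} we get $\Delta_\infty(H_{(j+1)s+2w})\lesssim(3/4)^j$ for all $j$. Since $w\lesssim s$, Lemma~\ref{lem:transfer} gives $\tunif(P_b)\lesssim s$, which is the second assertion.
\end{proof}

\end{document}
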